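\documentclass{llncs}
\usepackage{amsmath,amssymb}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Tight Bounds for Non-Adaptive Testing and Estimation with Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $p$ be an unknown distribution on a set $X$ of $n$ items. A {\it conditional query} is a subset $Q\subseteq X$, and its answer is an item drawn from $p$ conditioned on $Q$. If $p$ is uniform on a set of defective items, this is a group test that also returns a random defective item of the pool.

We prove that testing non-adaptively whether two unknown distributions are equal or $\eps$-far takes $\Theta(\eps^{-2}\log n)$ queries. The previous bounds were $\tilde O(\eps^{-2}\log^{12}n)$, by Kamath and Tzamos, and $\Omega(\log n)$, by Acharya, Canonne and Kamath.

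For small constant accuracy, we also prove that estimating the distance between two distributions takes $\Theta(\log n)$ non-adaptive queries, and that learning a distribution up to a relabeling of the items takes $\Theta(\log^2 n)$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ items that contains an unknown set $I$ of defective items. A group test $Q\subseteq X$ tells whether $Q$ meets $I$. An algorithm is {\it non-adaptive} if it chooses all its tests before seeing any answer. Such an algorithm can estimate $|I|$ to within a constant factor with $O(\log n)$ tests~\cite{DM10,B19}. Bshouty and Harcos~\cite{BH23}, and independently Cheung, Hatami and Ostuni (see~\cite{BCHHO}), proved that this is optimal. The reason is that $|I|$ has $\log n$ possible scales and a test is informative at only a few of them.

We ask whether this factor $\log n$ is the whole price of non-adaptivity when the items have arbitrary weights, so that all the scales may be present at once. The standard model for this question is {\it conditional sampling}, introduced by Chakraborty, Fischer, Goldhirsh and Matsliah~\cite{CFGM} and by Canonne, Ron and Servedio~\cite{CRS}. The set $I$ is replaced by a distribution $p$ on $X$, and a query $Q$ returns an item drawn from $p$ conditioned on $Q$. Ron and Tsur~\cite{RT16} studied the case where $p$ is uniform on $I$, and compared it with group testing.

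A central problem in this model is {\it equivalence testing}: decide whether two unknown distributions $p$ and $q$ are equal or at total variation distance at least $\eps$. For constant $\eps$, adaptive algorithms need $\tilde\Theta(\log\log n)$ queries~\cite{FJOPS,CCK24}. Kamath and Tzamos~\cite{KT19} gave the first polylogarithmic non-adaptive algorithm, with $\tilde O(\eps^{-2}\log^{12}n)$ queries. They also obtained $\tilde O(\eps^{-2}\log^2n)$ when $q$ is known ({\it identity testing}) and $\tilde O(\eps^{-2}\log n)$ when $q$ is uniform. Chakraborty, Chakraborty, Kumar and Meel~\cite{CCKM24} reduced the cost of equivalence testing to $\tilde O(\log n)$ by allowing a second round of queries. On the other side, Acharya, Canonne and Kamath~\cite{ACK18} proved a non-adaptive lower bound of $\Omega(\log n)$, which holds even when $q$ is uniform. To our knowledge, these are the best bounds known.

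We determine the complexity in both parameters.

\begin{theorem}\label{T1}
A non-adaptive algorithm can distinguish $p=q$ from $d(p,q)\ge\eps$, with probability at least $2/3$, using $O(\eps^{-2}\log n)$ queries. For $\eps\le1/11$ and $n$ larger than an absolute constant, every such algorithm makes $\Omega(\eps^{-2}\log n)$ queries.
\end{theorem}

The upper bound also applies when $q$ is known. With~\cite{ACK18}, it shows that identity testing and uniformity testing take $\Theta(\log n)$ queries for small constant $\eps$.

Our second result shows that $O(\log n)$ non-adaptive queries produce a sample together with its probabilities.

\begin{theorem}\label{T2}
For $0<\eps<1/2$, there is a non-adaptive algorithm that makes $\eps^{-O(1)}\log n$ queries and returns a triple $(x,\hat p,\hat q)$ with the following property. There is a random item $x^*$ with distribution $p$ such that, with probability at least $1-\eps$,
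$$x=x^*,\qquad |\hat p-p(x)|\le\eps p(x),\qquad |\hat q-q(x)|\le\eps p(x).$$
In particular, $d(p,q)$ can be estimated to within $\pm\eps$, with probability at least $2/3$, using $\eps^{-O(1)}\log n$ non-adaptive queries.
\end{theorem}

By Theorem~\ref{T1}, the dependence on $n$ for distance estimation is optimal. When $p$ is uniform on $I$, the number $1/\hat p$ estimates $|I|$.

Finally, we consider learning $p$ up to a relabeling of the items. This suffices for testing every property that does not depend on the labels. Adaptively, it takes $\tilde O(\log n)$ queries for constant accuracy~\cite{AFL25}.

\begin{theorem}\label{T3}
A non-adaptive algorithm can return, with probability at least $2/3$, a distribution that is within distance $\eps$ of a relabeling of $p$, using $\eps^{-O(1)}\log^2n$ queries. For $\eps\le1/500$, every such algorithm makes $\Omega(\log^2n)$ queries.
\end{theorem}

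We know of no earlier polylogarithmic non-adaptive bound for distance estimation or for this learning problem. The exponent of $1/\eps$ in Theorems~\ref{T2} and~\ref{T3} is a large constant that we have not optimized, and Theorem~\ref{T3} bounds only the number of queries.

Our algorithms query random sets of densities $1,1/2,1/4,\ldots$, as do those of~\cite{DM10,KT19}. We take the sets to be nested and analyze the whole chain as one martingale, so that nothing is lost by isolating one scale or by a union bound over the scales. The main lemma (Lemma~\ref{Main}) says that the distance between $p$ and $q$ cannot disappear along the chain without showing up as Euclidean distance between the conditional distributions. The statistic of Chan, Diakonikolas, Valiant and Valiant~\cite{CDVV} then detects it. For Theorem~\ref{T2}, we use the same chain to implement the precision sampling of Andoni, Krauthgamer and Onak~\cite{AKO}. The lower bounds use the idea of~\cite{ACK18,BH23} that a query serves few scales. To handle overlapping queries, we simulate them by independent observations of single items.

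Section~\ref{S2} fixes the notation and Section~\ref{S3} proves three lemmas on the chain. Sections~\ref{S4} and~\ref{S5} prove the upper and the lower bounds.

\section{Definitions and Notation}\label{S2}

Let $X=[n]$ with $n\ge2$. A {\it query} to $p$ is a non-empty set $Q\subseteq X$. Its answer is $x\in Q$ with probability $p(x)/p(Q)$, independently of all other answers. If $p(Q)=0$, the answer is a uniform item of $Q$ in~\cite{CFGM} and a failure in~\cite{CRS}. An algorithm can replace a failure by a uniform item, so we use the first convention. Our lower bounds hold for both.

We write $d(p,q)=\max_A(p(A)-q(A))$ for the total variation distance, and $d^*(p,q)$ for its minimum over all relabelings of $q$. The norm $\|\cdot\|$ is Euclidean, products of vectors are entrywise, and $\log$ has base $2$. All implied constants are absolute.

Let $U_x$, $x\in X$, be independent and uniform in $(0,1)$. The {\it chain} consists of the sets
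$$S_j=\{x: U_x\le2^{-j}\},\qquad j=0,1,2,\ldots$$
For $x\in S_j$, let $\xi_j(x)=1$ if $x\in S_{j+1}$, and $\xi_j(x)=-1$ otherwise. Given $S_0,\ldots,S_j$, these are independent uniform signs. We write $\E_j$ for the expectation conditioned on $S_0,\ldots,S_j$ and on the answers to all queries to these sets. For a vector $v$ on $S_j$ that is determined by this information,
$$\E_j\ip{\xi_j}{v}=0,\qquad \E_j\ip{\xi_j}{v}^2=\|v\|^2 .$$

Let $p_j$ and $q_j$ be the distributions of the answer when $S_j$ is queried to $p$ and to $q$. Both are the zero vector if $S_j=\emptyset$. Put $M_j=2^jp(S_j)$. Then $M_0=1$ and
\begin{equation}\label{eM}
M_jp_j(x)=2^jp(x)\quad(x\in S_j),\qquad M_{j+1}=M_j\bigl(1+\ip{\xi_j}{p_j}\bigr).
\end{equation}
Thus $M_j$ is a non-negative martingale. We use Ville's inequality: a non-negative supermartingale that starts at $y$ ever exceeds $K$ with probability at most $y/K$.

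Two elementary lemmas (Lemmas~\ref{Relabel} and~\ref{Coin}) are proved in the Appendix.

\section{Preliminary Results}\label{S3}

The first lemma shows that $M_j$ decays exponentially in the accumulated collision probability.

\begin{lemma}\label{Decay}
For each $j$, let $v_j$ be a non-negative vector on $S_j$ whose entries sum to at most $1$. Assume that $v_j$ is determined by $S_0,\ldots,S_j$ and the answers to the queries to these sets. Put
$$Y_j=\prod_{i<j}\bigl(1+\ip{\xi_i}{v_i}\bigr),\qquad b_j=\sum_{i<j}\|v_i\|^2 .$$
Then, with probability at least $1-K^{-1/2}$, we have $Y_j\le Ke^{-b_j/6}$ for all $j$.
\end{lemma}

\begin{proof}
For $|z|\le1$,
$$1+\frac z2-\sqrt{1+z}=\frac{z^2}{2(1+\sqrt{1+z})^2}\ge\frac{z^2}{12}.$$
Hence $\E_j\sqrt{1+\ip{\xi_j}{v_j}}\le e^{-\|v_j\|^2/12}$, and $\sqrt{Y_j}\,e^{b_j/12}$ is a supermartingale. Apply Ville's inequality.\qed
\end{proof}

We come to the main lemma.

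\begin{lemma}\label{Main}
There is a constant $0<c\le1$ with the following property. Let $d(p,q)\ge\eps$ and $J=\lceil\log n\rceil+7$. With probability at least $0.9$ over the chain, some $j<J$ satisfies
\begin{equation}\label{eMain}
\sum_{i\le j}\|p_i-q_i\|^2\ \ge\ c\,\eps^2\Bigl(1+\sum_{i\le j}\|p_i\|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta_j=\|p_j-q_j\|^2$, $\beta_j=\|p_j\|^2$, $b_j=\sum_{i<j}\beta_i$ and $K=10^4$. Let $\tau$ be the first $j<J$ at which (\ref{eMain}) holds or $M_j>Ke^{-b_j/6}$. If there is none, let $\tau=J$. This is a stopping time.

Group the indices $j<\tau$ by the value $h=\lfloor b_j\rfloor$. In group $h$ we have $M_j\le Ke^{-h/6}$ and $b_{j+1}<h+2$. So the $\beta_j$ of the group sum to at most $2$. Since (\ref{eMain}) fails at the last index of the group, its $\Delta_j$ sum to at most $c\eps^2(h+3)$. Summing over $h$ gives, for every chain,
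\begin{equation}\label{eSums}
\sum_{j<\tau}M_j\beta_j=O(1),\qquad \sum_{j<\tau}(M_j+M_j^2)\Delta_j=O(c\eps^2).
\end{equation}

Let $A=\{x:p(x)>q(x)\}$, let $f$ be its indicator, and let $a_j=q_j(A)$. We follow the quantity
$$\Psi_j=M_j\bigl(p_j(A)-a_j\bigr).$$
We have $\Psi_0\ge\eps$, and $\Psi_j=0$ when $S_j=\emptyset$. We will show that $\Psi_j$ moves little before time $\tau$.

The restriction of $q_j$ to $S_{j+1}$ is a multiple of $q_{j+1}$, possibly zero. Therefore
\begin{equation}\label{eq0}
\sum_{x\in S_j}(1+\xi_j(x))\,q_j(x)\,(f(x)-a_{j+1})=0 .
\end{equation}
By (\ref{eM}) and then (\ref{eq0}),
\begin{align*}
\Psi_{j+1}&=2^{j+1}\sum_{x\in S_{j+1}}p(x)(f(x)-a_{j+1})\\
&=M_j\sum_{x\in S_j}(1+\xi_j(x))\,(p_j(x)-q_j(x))\,(f(x)-a_{j+1}).
\end{align*}
The entries of $p_j-q_j$ sum to zero. Hence $\Psi_{j+1}-\Psi_j=L_j-R_j$, where
$$L_j=M_j\ip{\xi_j}{(p_j-q_j)(f-a_j)},\qquad R_j=M_j(a_{j+1}-a_j)\ip{\xi_j}{p_j-q_j}.$$

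The $L_j$ are martingale differences with $\E_jL_j^2\le M_j^2\Delta_j$. By (\ref{eSums}),
\begin{equation}\label{eL}
\E\Bigl|\sum_{j<\tau}L_j\Bigr|=O(\sqrt c\,\eps).
\end{equation}

To bound $R_j$, we may assume that $S_j\ne\emptyset$. Then (\ref{eq0}) can be written as
$$(a_{j+1}-a_j)\bigl(1+\ip{\xi_j}{q_j}\bigr)=\ip{\xi_j}{q_j(f-a_j)}.$$
Since $|a_{j+1}-a_j|\le1$, this gives
$$|a_{j+1}-a_j|\le|\ip{\xi_j}{q_j(f-a_j)}|+|\ip{\xi_j}{q_j}|,$$
so $\E_j(a_{j+1}-a_j)^2\le4\|q_j\|^2$. By the Cauchy--Schwarz inequality and $\|q_j\|\le\sqrt{\beta_j}+\sqrt{\Delta_j}$,
$$\E_j|R_j|\le2M_j\|q_j\|\sqrt{\Delta_j}\le2\sqrt{M_j\beta_j}\sqrt{M_j\Delta_j}+2M_j\Delta_j .$$
We sum over $j<\tau$, and use the Cauchy--Schwarz inequality and (\ref{eSums}), to get
\begin{equation}\label{eR}
\E\sum_{j<\tau}|R_j|=O(\sqrt c\,\eps).
\end{equation}

By (\ref{eL}), (\ref{eR}) and Markov's inequality, $\Pr[\Psi_\tau=0]=O(\sqrt c)$. Choose $c$ so that this is at most $0.01$. If (\ref{eMain}) fails for all $j<J$, then one of three events occurs:
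\begin{itemize}
\item $M_j>Ke^{-b_j/6}$ for some $j$, which has probability at most $0.01$ by Lemma~\ref{Decay};
\item $S_J\ne\emptyset$, which has probability at most $n2^{-J}<0.01$;
\item $\tau=J$ and $S_J=\emptyset$, in which case $\Psi_\tau=0$.
\end{itemize}
This proves the lemma.\qed
\end{proof}

The last lemma shows that the chain reveals every probability $p(x)$, with an error proportional to $U_x$.

\begin{lemma}\label{Precision}
For $0<\delta<1/2$, there is a non-adaptive algorithm that makes $\delta^{-O(1)}\log n$ queries, all to sets of the chain, and returns a vector $\hat p$. With probability at least $1-\delta$ over the $U_x$ and the answers,
$$|\hat p(x)-p(x)|\le\delta U_x\qquad\text{for all }x\in X.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a small constant multiple of $\delta$, and put
$$K=\gamma^{-2},\quad B=24\ln(1/\gamma),\quad J=\lceil\log(n/\gamma)\rceil,\quad s=\lceil\gamma^{-110}\rceil .$$
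Query each non-empty $S_j$ with $j<J$ exactly $s$ times. Let $v_j(x)$ be the fraction of these answers that equal $x$ if $x$ appears at least twice, and let $v_j(x)=0$ otherwise. The algorithm knows the signs $\xi_j$, so it can compute
$$\hat M_j=\prod_{i<j}\bigl(1+\ip{\xi_i}{v_i}\bigr).$$
If $S_J\neq\emptyset$, it returns $\hat p=0$. Otherwise it returns $\hat p(x)=2^{-j}\hat M_jv_j(x)$, where $j$ is the last index with $x\in S_j$.

We first bound the error of the $v_j$. Fix $S_j$ and $x\in S_j$, let $\pi=p_j(x)$, and let $N$ be the binomial number of appearances of $x$. If $s\pi\ge1$, then $|v_j(x)-N/s|\le1/s$ gives $\E(v_j(x)-\pi)^2\le2\pi/s+2/s^2\le4\pi/s$. If $s\pi<1$, then $v_j(x)^2\le2N(N-1)/s^2$ gives $\E(v_j(x)-\pi)^2\le3\pi^2$. In both cases
$$\E(v_j(x)-\pi)^2\le4\pi^{3/2}/\sqrt s .$$
Let $R$ be the sum of $M_j^2\|v_j-p_j\|^2$ over all $j<J$ with $M_j\le K$. For such $j$ and $x\in S_j$, (\ref{eM}) gives $2^jp(x)\le K$ and $M_j^2\pi^{3/2}\le\sqrt K(2^jp(x))^{3/2}$. Since $\Pr[x\in S_j]=2^{-j}$,
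\begin{equation}\label{eER}
\E R\le4\sqrt{\frac Ks}\sum_xp(x)\sum_{j:\,2^jp(x)\le K}\sqrt{2^jp(x)}\le\frac{16K}{\sqrt s}\le16\gamma^{53}.
\end{equation}

We next bound $D_j=\hat M_j-M_j$. It is a martingale with $D_0=0$ and
$$D_{j+1}=D_j+\ip{\xi_j}{D_jv_j+M_j(v_j-p_j)} .$$
Put $b_j=\sum_{i<j}\|v_i\|^2$. Then $\E_jD_{j+1}^2\le D_j^2e^{2\|v_j\|^2}+2M_j^2\|v_j-p_j\|^2$, and so
$$\E_j\bigl[D_{j+1}^2e^{-2b_{j+1}}\bigr]\le D_j^2e^{-2b_j}+2M_j^2\|v_j-p_j\|^2 .$$
Let $\tau$ be the first $j$ with $M_j>K$, $b_j>B$ or $j=J$. Since $b_\tau\le B+1$, the last inequality and (\ref{eER}) give $\E D_\tau^2\le2e^{2B+2}\E R=O(\gamma^5)$. By Doob's maximal inequality, $|D_j|\le\gamma^2$ for all $j\le\tau$, except with probability $O(\gamma)$.

Except with a further probability $O(\gamma)$, we also have $S_J=\emptyset$, $R\le\gamma^2$, and
$$M_j\le K,\qquad \hat M_j\le Ke^{-b_j/6}\qquad\text{for all }j\le J.$$
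The last two bounds follow from Ville's inequality and Lemma~\ref{Decay}. If all these events hold and $\tau<J$, then $b_\tau>B$. Hence $\hat M_\tau\le\gamma^2$ and $M_\tau+\hat M_\tau\le3\gamma^2$. From such a value, the non-negative martingale $M_j+\hat M_j$ later exceeds $\gamma$ with probability at most $3\gamma$.

Thus, except with probability $O(\gamma)$, we have $|D_j|\le\gamma$ and $M_j\|v_j-p_j\|\le\gamma$ for all $j<J$. If $j$ is the last index with $x\in S_j$, then
$$2^j|\hat p(x)-p(x)|\le|D_j|\,v_j(x)+M_j|v_j(x)-p_j(x)|\le2\gamma .$$
Since $2^{-j}<2U_x$, the error is at most $4\gamma U_x$.\qed
\end{proof}

\section{The Upper Bounds}\label{S4}

\noindent{\bf Theorem \ref{T1} (upper bound).} {\em Equivalence can be tested with $O(\eps^{-2}\log n)$ non-adaptive queries.}

\begin{proof}
Let $c$ and $J$ be as in Lemma~\ref{Main}, and let $s=10^4/(c\eps^2)$. For each $j<J$ with $S_j\ne\emptyset$, query $S_j$ to $p$ and to $q$, each an independent Poisson$(s)$ number of times. Let $Y_{j,x}$ and $Y'_{j,x}$ count the answers equal to $x$. Given the chain, these are independent Poisson variables with means $sp_j(x)$ and $sq_j(x)$. Put $N_{j,x}=Y_{j,x}+Y'_{j,x}$ and
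$$Z_j=\sum_{i\le j}\sum_x\bigl((Y_{i,x}-Y'_{i,x})^2-N_{i,x}\bigr),\qquad V_j=\sum_{i\le j}\sum_xN_{i,x}(N_{i,x}-1).$$
The algorithm rejects if $Z_j>10(s+V_j/s)$ for some $j<J$, and accepts otherwise.

Suppose that $p=q$, and condition on the chain and on all the $N_{i,x}$. Then $Y_{i,x}-Y'_{i,x}$ is a sum of $N_{i,x}$ independent uniform signs. So $Z_j$ has independent increments of mean zero, and its variance is $2V_j$. For the indices $j$ with $2^h\le1+V_j/s^2<2^{h+1}$, the threshold is at least $10s2^h$ and the variance is at most $2^{h+2}s^2$. By Kolmogorov's inequality, the algorithm rejects with probability at most
$$\sum_{h\ge0}\frac{2^{h+2}}{100\cdot4^h}=0.08 .$$

Suppose that $d(p,q)\ge\eps$. With probability at least $0.9$, the chain has an index $j$ that satisfies (\ref{eMain}). Fix such a chain and index, and put
$$D=\sum_{i\le j}\|p_i-q_i\|^2,\qquad B=\sum_{i\le j}\|p_i+q_i\|^2 .$$
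Since $\|p_i+q_i\|^2\le8\|p_i\|^2+2\|p_i-q_i\|^2$, (\ref{eMain}) gives $1+B\le10D/(c\eps^2)$, that is,
\begin{equation}\label{esD}
sD\ge1000(1+B).
\end{equation}
If $Y,Y'$ are independent Poisson variables with means $\lambda,\lambda'$, then $(Y-Y')^2-Y-Y'$ has mean $(\lambda-\lambda')^2$ and variance $2(\lambda+\lambda')^2+4(\lambda+\lambda')(\lambda-\lambda')^2$. Therefore
$$\E Z_j=s^2D,\qquad \Var Z_j\le2s^2B+8s^3D,\qquad \E V_j=s^2B .$$
By Chebyshev's inequality and (\ref{esD}), $Z_j\ge s^2D/2\ge500s(1+B)$ except with probability $0.04$. By Markov's inequality, $V_j\le20s^2B$ except with probability $0.05$, and then the threshold is at most $200s(1+B)$. So the algorithm rejects with probability at least $0.81$.

The number of queries is known before any is made, and its mean is at most $2sJ$. If it exceeds $40sJ$, the algorithm accepts without querying. This adds at most $0.05$ to the error probability.\qed
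\end{proof}

\noindent{\bf Theorem \ref{T2}.} {\em A sample with its probabilities, and an estimate of $d(p,q)$, can be obtained with $\eps^{-O(1)}\log n$ non-adaptive queries.}

\begin{proof}
Let $\gamma=\eps/4$ and $\delta=\gamma^3/5$. Apply Lemma~\ref{Precision} to $p$ and to $q$ with the same $U_x$. The variables $E_x=-\ln(1-U_x)$ are independent exponentials of rate $1$, and $E_x\ge U_x$. Return the item $x$ that maximizes $\hat p(x)/E_x$, together with $\hat p(x)$ and $\hat q(x)$.

We use the standard properties of exponential ranks (see~\cite{Cohen}). Let $x^*$ minimize $E_x/p(x)$, and let $T_1\le T_2$ be the two smallest values of this ratio. Then $x^*$ has distribution $p$, and $T_1$ is exponential of rate $1$. Given $x^*$, the gap $T_2-T_1$ is infinite or exponential of rate at most $1$. So with probability at least $1-2\gamma$ we have $T_1\le1/\gamma$ and $T_2-T_1\ge\gamma$. In that case
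$$\frac1{T_1}-\frac1{T_2}\ge\frac{\gamma}{T_1(T_1+\gamma)}\ge\frac{\gamma^3}2>2\delta .$$
Except with probability $2\delta$, both applications of Lemma~\ref{Precision} succeed. Then every $\hat p(x)/E_x$ is within $\delta$ of $p(x)/E_x$, so the algorithm returns $x^*$. Both of its errors are at most $\delta E_{x^*}=\delta T_1p(x^*)\le\eps p(x^*)$. The failure probability is at most $2\gamma+2\delta\le\eps$.

For the last claim, note that $d(p,q)=\E\max(0,1-q(x^*)/p(x^*))$. The number $1-\hat q/\hat p$, truncated to $[0,1]$ and taken as $0$ if $\hat p=0$, therefore has mean $d(p,q)\pm O(\eps)$. Average it over $O(\eps^{-2})$ independent runs, and rescale $\eps$.\qed
\end{proof}

\noindent{\bf Theorem \ref{T3} (upper bound).} {\em A distribution can be learned up to relabeling with $\eps^{-O(1)}\log^2n$ non-adaptive queries.}

\begin{proof}
Let $\mu_p$ be the distribution of $\ln p(x)$ when $x$ is drawn from $p$. Let $W$ be the optimal transport distance for the metric $\min(1,|a-b|)$ on the line. Run the algorithm of Theorem~\ref{T2} independently $m=\lceil\eps^{-3}\log(n/\eps)\rceil$ times. Let $\hat\mu$ be the empirical distribution of the values $\ln\hat p$, with the value $0$ used when $\hat p=0$. Let $\mu^*$ be the empirical distribution of the values $\ln p(x^*)$. By Theorem~\ref{T2}, $\E W(\hat\mu,\mu^*)=O(\eps)$.

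The measure $\mu_p$ has mass at most $\eps$ below $\ln(\eps/n)$. Split $[\ln(\eps/n),0]$ into $k=O(\eps^{-1}\log(n/\eps))$ intervals of length at most $\eps$. The masses that $\mu^*$ and $\mu_p$ give to these intervals differ in total by at most $\sqrt{k/m}=O(\eps)$ in expectation. Hence $\E W(\mu^*,\mu_p)=O(\eps)$, and with probability at least $2/3$ we have $W(\hat\mu,\mu_p)=O(\eps)$.

Return a distribution $p'$ on $X$ that minimizes $W(\hat\mu,\mu_{p'})$ up to $\eps$. By Lemma~\ref{Relabel},
$$d^*(p,p')\le W(\mu_p,\mu_{p'})\le2W(\hat\mu,\mu_p)+\eps=O(\eps).$$
Rescale $\eps$ to finish.\qed
\end{proof}

\section{The Lower Bounds}\label{S5}

In both proofs the input is random, so by Yao's principle we may fix the queries. We let $t$ be their number. Sums over $Q$ run over the queries to $p$, with multiplicity.

\medskip
\noindent{\bf Theorem \ref{T1} (lower bound).} {\em For $\eps\le1/11$ and large $n$, non-adaptive equivalence testing requires $\Omega(\eps^{-2}\log n)$ queries.}

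\begin{proof}
Put $\eta=11\eps$. Choose $\rho$ uniformly from $\{2^{-i}:0\le i\le(\log n)/2\}$, and let the set $I$ contain each item independently with probability $\rho$. Let $q$ be uniform on $I$. We consider two cases.
\begin{itemize}
\item In case $0$, $p=q$.
\item In case $1$, $p(x)$ is proportional to $3+\eta\sigma_x$ on $I$, where the $\sigma_x$ are independent uniform signs.
\end{itemize}
With probability $1-o(1)$ as $n\to\infty$, the set $I$ is non-empty and the fraction $\phi$ of positive signs lies in $[1/4,3/4]$. In case $1$ we then have
$$d(p,q)=\frac{2\eta\phi(1-\phi)}{3+\eta(2\phi-1)}\ge\frac{3\eta}{32}>\eps .$$
So a correct tester distinguishes the two cases with constant advantage.

Reveal $\rho$ and $I$ to the tester, and put $r_Q=|Q\cap I|$. Queries to $q$, and queries with $r_Q\le1$, now carry no information. To simulate the others, give each $x\in I$ a coin. It is fair in case $0$, and it shows heads with probability $(1+\eta\sigma_x)/2$ in case $1$. For a query $Q$ with $r_Q\ge2$, draw $G$ with $\Pr[G=g]=2^{-g-1}$ for $g\ge0$. Draw $G+1$ independent uniform items of $Q\cap I$, and toss the coins of the first $G$ of them. Answer with the first item whose coin shows heads, or with the last item if there is none. This is rejection sampling with acceptance probability $3/4$ in case $0$ and $(3+\eta\sigma_x)/4$ in case $1$, so the answer has the right distribution.

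Reveal all these draws and tosses. The number $N_x$ of tosses of the coin of $x$ does not depend on the case, on the signs or on the outcomes. Given the draws, the outcomes for different items are independent. Let $H^2$ be the squared Hellinger distance between the two cases, given $\rho$, $I$ and the draws. It is subadditive over products, so Lemma~\ref{Coin} gives
$$H^2\le\sum_{x\in I}\min\bigl(1,\,2\eta^4N_x(N_x-1)\bigr).$$
Let $w_x$ be the sum of $1/r_Q$ over the queries with $x\in Q$ and $r_Q\ge2$. Since $\E G=1$ and $\E G(G-1)=2$, we have $\E[N_x(N_x-1)\mid I]\le2w_x^2$. By concavity,
\begin{equation}\label{eH}
\E[H^2\mid\rho,I]\le4\sum_{x\in I}\min(1,\eta^4w_x^2).
\end{equation}

Call $Q$ {\it small} if $\rho|Q|\le1$, and {\it large} otherwise. Split $w_x=w'_x+w''_x$ into the contributions of small and of large queries. Then
$$\min(1,\eta^4w_x^2)\le2\eta^2w'_x+\min\bigl(1,4\eta^4(w''_x)^2\bigr).$$
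Condition on $\rho$ and on $x\in I$. For $Q\ni x$, the variable $r_Q-1$ is binomial with parameters $|Q|-1$ and $\rho$. Hence
$$\Pr[r_Q\ge2]\le\rho|Q|,\qquad \E\frac1{r_Q^2}\le\E\frac2{r_Q(r_Q+1)}\le\frac2{(\rho|Q|)^2}.$$
Put $a_x=\sum_{Q\ni x}1/|Q|$, so that $\sum_xa_x\le t$. Minkowski's inequality gives $\E(w''_x)^2\le2a_x^2/\rho^2$. Substituting in (\ref{eH}), we get
$$\E[H^2\mid\rho]\le8\eta^2\sum_{Q\text{ small}}(\rho|Q|)^2+4\sum_x\min\Bigl(\rho,\frac{8\eta^4a_x^2}{\rho}\Bigr).$$
Now sum over all powers of two $\rho$. The series are geometric. Each query contributes $O(\eta^2)$ to the first term, and each item contributes $O(\eta^2a_x)$ to the second. There are more than $(\log n)/2$ values of $\rho$, so
$$\E H^2=O\Bigl(\frac{\eta^2t}{\log n}\Bigr).$$
The total variation distance between the two cases is at most $\sqrt{2\E H^2}$, and it must be $\Omega(1)$. Therefore $t=\Omega(\eps^{-2}\log n)$.\qed
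\end{proof}

\noindent{\bf Theorem \ref{T3} (lower bound).} {\em For $\eps\le1/500$, learning up to relabeling requires $\Omega(\log^2n)$ non-adaptive queries.}

\begin{proof}
We use Assouad's method (see~\cite{Yu}). Let $m=\lfloor(\log n)/10\rfloor$, choose $b\in\{0,1\}^m$ uniformly, and put $v_i=16^i4^{b_i}$ for $i\in[m]$. Independently for each item $x$, let $h(x)=v_i$ with probability $1/(mv_i)$ for each $i$, and let $h(x)=0$ with the remaining probability. Let $p$ be proportional to $1+h$.

We first show that a learner recovers most of $b$. With probability $1-o(1)$, for every $i$ the number of items with $h(x)=v_i$ is within $1\%$ of $n/(mv_i)$. The total weight then lies in $[1.99n,2.01n]$. Let $N_p(y)$ be the number of items with $p(x)>y$, and put
$$P_i=\Bigl[\frac{16^i}n,\ \frac32\cdot\frac{16^i}n\Bigr],\qquad u_i=\frac n{m16^i}.$$
For $y\in P_i$, we have $p(x)>y$ exactly when $h(x)\ge4\cdot16^i$. Hence $N_p(y)\ge0.24u_i$ if $b_i=1$, and $N_p(y)\le0.07u_i$ if $b_i=0$.

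Given the output $p'$, guess $b_i=1$ if the average of $N_{p'}$ over $P_i$ exceeds $0.15u_i$, and guess $b_i=0$ otherwise. A wrong guess implies $\int_{P_i}|N_p-N_{p'}|\ge0.04/m$. The intervals $P_i$ are disjoint. So by Lemma~\ref{Relabel}, if $d^*(p,p')\le1/500$, at most $0.1m$ guesses are wrong. The expected fraction of wrong guesses is therefore at most $\frac23\cdot0.1+\frac13+o(1)=0.4+o(1)$.

Let $\theta_i$ be the total variation distance between the distributions of the answers given $b_i=0$ and given $b_i=1$. The guess of $b_i$ is wrong with probability at least $(1-\theta_i)/2$. Thus
\begin{equation}\label{eAss}
\sum_{i=1}^m\theta_i\ge(0.2-o(1))\,m .
\end{equation}

We now bound this sum from above. To simulate a query $Q$, give every $x\in Q$ two fresh Poisson clocks, of rates $1$ and $h(x)$. Answer with the owner of the first clock that rings. Reveal the time $\tau_Q$ and the owner of the first ring among the clocks of rate $1$. These do not depend on $h$, and $\E\tau_Q=1/|Q|$. Reveal also all rings of the other clocks before time $\tau_Q$. This determines the answer.

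Condition on the data of the clocks of rate $1$. For item $x$ we observe a Poisson process of rate $h(x)$ for a total time $T_x=\sum_{Q\ni x}\tau_Q$. Its number of rings is a sufficient statistic. Given $b$, these numbers are independent over the items. For an item with $T_x=T$, the number has distribution
$$\delta_0+\frac1m\sum_{i=1}^m\Lambda(v_i),\qquad\text{where }\ \Lambda(v)=\frac{\mathrm{Poisson}(vT)-\delta_0}{v}$$
and $\delta_k$ is the point mass at $k$. We have
$$\|\Lambda(v)\|_1\le2/v,\qquad \|\Lambda(v)-T(\delta_1-\delta_0)\|_1\le2vT^2 .$$
The term $T(\delta_1-\delta_0)$ does not depend on $v$. So flipping $b_i$ changes the distribution by $O(\min(16^{-i},16^iT^2)/m)$ in total variation. Summed over $i$, this is $O(T/m)$. Total variation is subadditive over products, and $\E\sum_xT_x=t$. Hence
$$\sum_{i=1}^m\theta_i=O(t/m).$$
With (\ref{eAss}), this gives $t=\Omega(m^2)=\Omega(\log^2n)$.\qed
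\end{proof}

\section*{Appendix}

Recall that $N_p(y)=|\{x:p(x)>y\}|$, that $\mu_p$ is the distribution of $\ln p(x)$ under $p$, and that $W$ is the transport distance for the metric $\min(1,|a-b|)$. This is a truncated form of the relative earthmover distance of Valiant and Valiant~\cite{VV}.

\begin{lemma}\label{Relabel}
For distributions $p$ and $p'$ on $X$,
$$d^*(p,p')=\frac12\int_0^\infty|N_p(y)-N_{p'}(y)|\,dy\le W(\mu_p,\mu_{p'}).$$
\end{lemma}

\begin{proof}
For any labeling, $\sum_x|p(x)-p'(x)|$ is the integral over $y$ of the size of the symmetric difference of $\{p>y\}$ and $\{p'>y\}$. This size is at least $|N_p(y)-N_{p'}(y)|$, with equality when both distributions are sorted. This proves the equality.

Next, $N_p(y)=\E[{\bf 1}_{a>y}/a]$, where $a=p(x)$ and $x$ is drawn from $p$. Define $a'$ in the same way for $p'$. For $0<a\le a'$,
$$\frac12\int_0^\infty\Bigl|\frac{{\bf 1}_{a>y}}a-\frac{{\bf 1}_{a'>y}}{a'}\Bigr|\,dy=1-\frac a{a'}\le\min\Bigl(1,\ln\frac{a'}a\Bigr),$$
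and the case $a>a'$ is symmetric. Take the expectation under an optimal coupling.\qed
\end{proof}

The squared Hellinger distance is $H^2(\mu,\nu)=1-\sum_z\sqrt{\mu(z)\nu(z)}$.

\begin{lemma}\label{Coin}
Let $0<\eta\le1$. Let $\nu$ be the distribution of $N$ tosses of a fair coin. Let $\mu$ be the distribution of $N$ tosses of a coin that shows heads with probability $(1+\eta\sigma)/2$, where $\sigma$ is a single uniform sign. Then
$$H^2(\mu,\nu)\le\min\bigl(1,\,2\eta^4N(N-1)\bigr).$$
\end{lemma}

\begin{proof}
Always $H^2\le1$, and $\mu=\nu$ if $N\le1$. Let $N\ge2$, so that $N^2\le2N(N-1)$. We may assume that $N\eta^2\le1$. Then
$$H^2\le\chi^2(\mu\,\|\,\nu)=\frac{(1+\eta^2)^N+(1-\eta^2)^N}2-1\le\cosh(N\eta^2)-1\le N^2\eta^4 .$$\qed
\end{proof}

\end{document}
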